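# A short proof that $c_0$ twists with $C(K)$ for large compacta of finite height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa proved, under Martin's Axiom, that there is a nontrivial twisted sum of $c_0$ and $C(K)$ whenever $K$ is a compact space of finite height and weight at least $\mathfrak c$. Avilés, Marciszewski and Plebanek later proved this in ZFC. We give a shorter, self-contained ZFC proof, which applies one classical cardinality bound twice. It needs only the hypothesis $2^{w(K)}>\mathfrak c$.

## 1. Introduction

A *twisted sum* of Banach spaces $Y$ and $X$ is an exact sequence $0\to Y\to Z\to X\to 0$ of Banach spaces and bounded operators. It is *trivial* if the image of $Y$ is complemented in $Z$.

Compact spaces are Hausdorff, $w(K)$ is the weight of $K$, and $\mathfrak c=2^{\aleph_0}$. Put $K^{(0)}=K$, and let $K^{(j+1)}$ be the set of accumulation points of $K^{(j)}$. The space $K$ has *finite height* if $K^{(N)}=\emptyset$ for some $N\in\mathbb N$. Such a space is scattered.

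We prove the following in ZFC.

**Theorem.** *Let $K$ be a compact space of finite height with $2^{w(K)}>\mathfrak c$. Then there is a nontrivial twisted sum of $c_0$ and $C(K)$. In particular, this holds whenever $w(K)\ge\mathfrak c$.*

### Previous results

Castillo [2] obtained the conclusion under CH for all nonmetrizable $K$ of finite height.

Correa [3, Theorem 3.5] obtained it under MA + ¬CH when $w(K)\ge\mathfrak c$. Her proof combines an embedding theorem for Boolean algebras into $\mathcal P(\omega)/\mathrm{Fin}$, an induction on the height, and a homological reduction that uses the Asplund property.

The strongest earlier result, with the simplest proof we know of, is due to Avilés, Marciszewski and Plebanek [1, Theorem 6.2]. They obtain the conclusion in ZFC when $w(K)\ge\operatorname{cf}(\mathfrak c)$. Their proof has three components.

1. They construct a retract $M$ of $K$ with $\operatorname{cf}(\mathfrak c)\le|M|\le\mathfrak c$ [1, Proposition 6.3]. The construction starts from a clopen set of minimal height and uses the fact that compacta of countable height are sequential.
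2. They show that such a space contains the one-point compactification of a discrete set of size $\operatorname{cf}(\mathfrak c)$ [1, §6].
3. They apply to $C(M)$ a criterion involving the cardinality of the whole dual space [1, Corollary 4.2(c)]. The criterion is derived from a characterization of splitting by weak\*-continuous maps on $\beta\omega\setminus\omega$ [1, Theorem 3.1].

The first two components extend results of Marciszewski and Plebanek [5, Proposition 9.4 and Lemma 9.5].

### What is new

Our contribution is the proof. It replaces both topological components above by one classical bound: a continuous image of $K$ in $\mathbb R^I$ has at most $|I|+\aleph_0$ points.

- **The one-point compactification is a fibre of a map, found by the pigeonhole principle.** There is no induction on the height, no clopen set of minimal height, and no system of neighbourhoods to choose.
- **No retract is needed.** We define an explicit twisted sum $Z_S$ for each subset $S$ of a set $\Gamma$. If $Z_S$ splits, we recover $S$ from the values of the splitting on at most $\mathfrak c$ fixed functions. The same bound counts these values, however large $K$ and $C(K)^*$ are.

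The argument also uses no Martin's Axiom, $\beta\omega$, homology sequences or Asplund theory. Its only outside tools are Urysohn's lemma, the Riesz representation theorem and the open mapping theorem.

Several ideas come from earlier work. The counting strategy is Castillo's [2, Lemma 2], building on Marciszewski and Pol [6, 7.4]. Counting subsets of a one-point compactification appears in [1, Corollary 4.2(c)]. Restricting the count to a subspace of density $\mathfrak c$ appears, in homological form, in [2, Lemmas 4 and 5] and [3, Lemma 3.4]. The spaces $Z_S$ are standard pull-backs. We use no result from these papers in the proof.

## 2. Preliminaries

The following facts are classical and hold for all scattered compacta; see [7, 8]. We include the short proofs for finite height.

**Lemma.** *Let $K$ be a compact space of finite height.*

*(a) If $\pi:K\to\mathbb R^I$ is continuous, then $|\pi(K)|\le|I|+\aleph_0$.*

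*(b) Every $\mu\in C(K)^*$ has the form $\mu(f)=\sum_{k}a_kf(x_k)$, with countably many points $x_k\in K$ and $\sum_k|a_k|<\infty$.*

*Proof.* The space $K$ is the union of finitely many levels $D_j=K^{(j)}\setminus K^{(j+1)}$. Each level is a discrete Borel set, so its compact subsets are finite.

(a) The set $\pi(K)$ is the union of the finitely many sets $E_j=\pi(K^{(j)})\setminus\pi(K^{(j+1)})$. Each $y\in E_j$ has a closed neighbourhood $V$ that misses the compact set $\pi(K^{(j+1)})$. Then $K^{(j)}\cap\pi^{-1}(V)$ is a compact subset of $D_j$, so $V\cap E_j$ is finite. Since $\mathbb R^I$ has a base of size at most $|I|+\aleph_0$, the set $E_j$ is a union of at most that many finite sets.

(b) Represent $\mu$ by a signed Radon measure. By inner regularity, $|\mu|(D_j)$ is the supremum of the measures of the finite subsets of $D_j$. Hence $|\mu|$ is concentrated on a countable set. ∎

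Call a set *small* if it has at most $\mathfrak c$ subsets, and *large* otherwise. Countable sets are small and sets of size $\mathfrak c$ are large. In particular, every large set has a large subset of size at most $\mathfrak c$.

**A union of a small family of small sets is small.** Indeed, a subset of $\bigcup_{i\in I}B_i$ is determined by its traces on the sets $B_i$. If $I$ and all $B_i$ are small, this leaves at most $\mathfrak c^{|I|}=(2^{|I|})^{\aleph_0}\le\mathfrak c$ possibilities.

## 3. Proof of the theorem

Choosing one separating continuous function for each pair of distinct points embeds $K$ in a power of $\mathbb R$, and shows that $w(K)\le|K|+\aleph_0$. So the hypothesis implies that $K$ is large.

### Step 1. A large closed set with one accumulation point

Since $K$ has finite height, there is $j$ such that $K^{(j)}$ is large and $K^{(j+1)}$ is small. For each pair of distinct points of $K^{(j+1)}$, choose a function in $C(K)$ separating them. These functions form a continuous map $\rho:K\to\mathbb R^I$, with $I$ small, that is injective on $K^{(j+1)}$.

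By part (a) of the Lemma, $\rho(K)$ is small. Hence one of the compact sets
$$H=K^{(j)}\cap\rho^{-1}(y),\qquad y\in\rho(K),$$
is large. Fix such an $H$. Its accumulation points lie in $K^{(j+1)}\cap\rho^{-1}(y)$, which has at most one element. Being infinite and compact, $H$ therefore has exactly one accumulation point $p$.

Fix a large set $\Gamma\subseteq H\setminus\{p\}$ with $|\Gamma|\le\mathfrak c$. Every neighbourhood of $p$ contains all but finitely many points of $H$, so
$$\big(f(\gamma)-f(p)\big)_{\gamma\in\Gamma}\in c_0(\Gamma)\qquad\text{for all }f\in C(K).\tag{1}$$
For each $\gamma\in\Gamma$ the set $H\setminus\{\gamma\}$ is closed. Choose $f_\gamma\in C(K)$ equal to $1$ at $\gamma$ and to $0$ on $H\setminus\{\gamma\}$.

### Step 2. A twisted sum for each subset of $\Gamma$

Since $|\Gamma|\le\mathfrak c$, there are infinite sets $A_\gamma\subseteq\mathbb N$, $\gamma\in\Gamma$, with pairwise finite intersections. (Identify $\mathbb N$ with $\mathbb Q$ and take injective sequences converging to distinct reals.)

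Let $q:\ell_\infty\to\ell_\infty/c_0$ be the quotient map and put $e_\gamma=q(1_{A_\gamma})$. Since $\|q(u)\|=\limsup_n|u_n|$, finite sums satisfy $\|\sum a_\gamma e_\gamma\|=\max|a_\gamma|$. By (1), each $S\subseteq\Gamma$ therefore defines an operator of norm at most $2$,
$$T_S:C(K)\to\ell_\infty/c_0,\qquad T_Sf=\sum_{\gamma\in S}\big(f(\gamma)-f(p)\big)e_\gamma .$$
We have $T_Sf_\gamma=e_\gamma\ne0$ for $\gamma\in S$, and $T_Sf_\gamma=0$ for $\gamma\in\Gamma\setminus S$.

The closed subspace
$$Z_S=\{(u,f)\in\ell_\infty\oplus C(K):\ q(u)=T_Sf\},$$
with the maps $u\mapsto(u,0)$ and $(u,f)\mapsto f$, gives an exact sequence
$$0\to c_0\to Z_S\to C(K)\to0 .$$

Suppose that this sequence is trivial. By the open mapping theorem, $Z_S\to C(K)$ has a bounded linear right inverse. It has the form $f\mapsto\big((\mu_n(f))_n,f\big)$ with $\mu_n\in C(K)^*$, and so $q\big((\mu_n(f))_n\big)=T_Sf$. Taking $f=f_\gamma$ gives
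$$S=\{\gamma\in\Gamma:\ (\mu_n(f_\gamma))_n\notin c_0\}.\tag{2}$$

### Step 3. At most $\mathfrak c$ of these twisted sums are trivial

Define $\pi:K\to\mathbb R^\Gamma$ by $\pi(x)=(f_\gamma(x))_{\gamma\in\Gamma}$. This map does not depend on $S$. By part (a) of the Lemma, $|\pi(K)|\le\mathfrak c$. By part (b), for each $\mu\in C(K)^*$ we can write, coordinatewise,
$$(\mu(f_\gamma))_{\gamma\in\Gamma}=\sum_k a_k\,\pi(x_k).$$
So there are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ vectors of the form $(\mu(f_\gamma))_{\gamma\in\Gamma}$, and hence at most $\mathfrak c$ sequences of such vectors.

By (2), every $S$ that gives a trivial twisted sum is determined by one of these sequences. But $\Gamma$ has more than $\mathfrak c$ subsets. So some $S\subseteq\Gamma$ gives a nontrivial twisted sum. ∎

## 4. Remarks on the hypothesis

By König's theorem, $2^{\operatorname{cf}(\mathfrak c)}=\mathfrak c^{\operatorname{cf}(\mathfrak c)}>\mathfrak c$. Thus the Theorem contains [1, Theorem 6.2] as well as [3, Theorem 3.5].

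As a by-product, if $2^{\aleph_0}<2^{\aleph_1}$, the Theorem applies to every nonmetrizable compact space of finite height. This includes cases outside the statement of [1, Theorem 6.2], such as weight $\aleph_1$ when $\mathfrak c=\aleph_2<2^{\aleph_1}$. That particular case is also covered by the results on Asplund spaces in [1, §4].

Under MA + ¬CH, the condition $2^{w(K)}>\mathfrak c$ is equivalent to $w(K)\ge\mathfrak c$, and this bound is sharp. In that setting, every twisted sum of $c_0$ and $C(K)$ is trivial when $K$ is separable, of finite height and of weight less than $\mathfrak c$ [4, Corollary 4.2].

## References

Result numbers for [1], [2], [3] and [5] refer to the arXiv versions.

[1] A. Avilés, W. Marciszewski and G. Plebanek, *Twisted sums of $c_0$ and $C(K)$-spaces: a solution to the CCKY problem*, Adv. Math. 369 (2020), 107168; arXiv:1902.07783.

[2] J. M. F. Castillo, *Nonseparable $C(K)$-spaces can be twisted when $K$ is a finite height compact*, Topology Appl. 198 (2016), 107–116; arXiv:1601.02037.

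[3] C. Correa, *Nontrivial twisted sums for finite height spaces under Martin's Axiom*, arXiv:1808.00205.

[4] C. Correa and D. V. Tausk, *Local extension property for finite height spaces*, arXiv:1801.08619.

[5] W. Marciszewski and G. Plebanek, *Extension operators and twisted sums of $c_0$ and $C(K)$ spaces*, J. Funct. Anal. 274 (2018), 1491–1529; arXiv:1703.02139.

[6] W. Marciszewski and R. Pol, *On Banach spaces whose norm-open sets are $F_\sigma$-sets in the weak topology*, J. Math. Anal. Appl. 350 (2009), 708–722.

[7] A. Pełczyński and Z. Semadeni, *Spaces of continuous functions (III)*, Studia Math. 18 (1959), 211–222.

[8] W. Rudin, *Continuous functions on compact spaces without perfect subsets*, Proc. Amer. Math. Soc. 8 (1957), 39–42.
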